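\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mydef}[theorem]{Definition}
\theoremstyle{remark}
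\newtheorem{remark}[theorem]{Remark}

\title{The Sharp Scaling for the Large Data Limit of a Phase Transition Model on Random Point Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the length scales at which the graph Ginzburg-Landau functional on $n$ independent samples in $\R^d$, $d\geq2$, is consistent. Cristoferi and Thorpe proved compactness, and $\Gamma$-convergence to a weighted anisotropic perimeter, under a condition on the interaction length $\eps_n\to0$ that requires $n\eps_n^d\gg\log n$. We show that each of these two conclusions holds almost surely if and only if $n\eps_n^d\to\infty$. The model is therefore consistent far below the connectivity threshold of the graph. The result allows any finite number of phases and discontinuous kernels. It also gives the asymptotics of the minimum bisection of a random geometric graph whose mean degree diverges arbitrarily slowly.
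\end{abstract}

\section{Introduction}

Many methods for classification and clustering join nearby data points by weighted edges and then minimize an energy over the labellings of the resulting graph. A standard choice, due to Bertozzi and Flenner \cite{BF}, is an energy of Ginzburg-Landau type. Such a method is called consistent if its minimization problem approaches a continuum problem as the number $n$ of data points grows.

Consistency depends on the distance $\eps_n$ within which points are joined. A typical vertex has about $n\eps_n^d$ neighbours, so small values of $\eps_n$ are cheaper to compute with. Cristoferi and Thorpe \cite{CT} proved consistency of the Ginzburg-Landau model with the $p$-Laplacian. For independent samples their theorem applies when $n\eps_n^d\gg\log n$ if $d\geq3$, and when $n\eps_n^2\gg(\log n)^{3/2}$ if $d=2$. For related energies the condition $n\eps_n^d\gg\log n$ was later reached in every dimension $d\geq 2$ \cite{MP,CCS}. This is the scale at which the graph becomes connected, and it is commonly regarded as optimal.

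We prove that for the Ginzburg-Landau model the logarithm is not needed: the necessary and sufficient condition is $n\eps_n^d\to\infty$. Below the connectivity threshold the sample has holes wider than $\eps_n$, and an interface crosses a hole for free. However, when $d\geq2$ no interface of macroscopic size can spend a positive fraction of its area in holes. We work with several phases, an extension listed as open in \cite{CT}.

Sections~\ref{sec:finite} and~\ref{sec:infinite} introduce the two models, Section~\ref{sec:main} states the results, and Section~\ref{sec:related} compares them with the literature. Standard tools are collected in Section~\ref{sec:back}. Section~\ref{sec:cont} treats an intermediate continuum functional. Sufficiency of the scaling is proved in Section~\ref{sec:graph}, necessity in Section~\ref{sec:sharp}, and the application to bisections in Section~\ref{sec:bis}.

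\subsection{Finite Data Model}\label{sec:finite}

Let $X_n=\{x_i\}_{i=1}^n$ be points of an open set $X\subset\R^d$, with empirical measure $\mu_n=\frac1n\sum_i\delta_{x_i}$. The edge weights come from a kernel $\eta$, rescaled as $\eta_\eps(h)=\eps^{-d}\eta(h/\eps)$. The classes are the elements of a finite set $Z\subset\R^m$, which is the zero set of a potential $V$.

\begin{mydef}
For $p\geq1$ and $u:X_n\to\R^m$ let
\[
\cG_n(u):=\frac1{\eps_nn^2}\sum_{i,j=1}^n\eta_{\eps_n}(x_i-x_j)|u(x_i)-u(x_j)|^p+\frac1{\eps_nn}\sum_{i=1}^nV(u(x_i)).
\]
\end{mydef}

For $m=1$ and $Z=\{\pm1\}$ this is the functional $\cG_n^{(p)}$ of \cite{CT}.

\subsection{Infinite Data Model}\label{sec:infinite}

Transitions between classes take values in a compact set $K\supset Z$, specified in (B1) below. Let $\alpha,\beta\in Z$ and $\nu\in\mathbb S^{d-1}$, and let $\Sigma\subset\nu^\perp$ be a $(d-1)$-dimensional cube. We write $\cU(\Sigma,\alpha,\beta,\nu)$ for the set of Borel functions $w:\R^d\to K$ that are invariant under translation by the edges of $\Sigma$, tend to $\alpha$ as $y\cdot\nu\to+\infty$, and tend to $\beta$ as $y\cdot\nu\to-\infty$.

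\begin{mydef}
For $\lambda>0$ the surface tension $\sigma(\lambda,\alpha,\beta,\nu)$ is the infimum of
\begin{equation}\label{eq:cell}
\frac1{\cH^{d-1}(\Sigma)}\int_{\Sigma+\R\nu}\Big(\lambda\int_{\R^d}\eta(h)|w(y+h)-w(y)|^p\dd h+V(w(y))\Big)\dd y
\end{equation}
over all $\Sigma$ and all $w\in\cU(\Sigma,\alpha,\beta,\nu)$. Given a density $\rho$ on $X$, set
\[
\cG_\infty(u):=\int_{J_u}\sigma(\rho,u^+,u^-,\nu_u)\,\rho\dd\cH^{d-1}\qquad\text{for }u\in BV(X;Z),
\]
and $\cG_\infty(u):=+\infty$ for all other $u\in L^1(X;\R^m)$.
\end{mydef}

Here $J_u$ is the jump set of $u$, with normal $\nu_u$ and traces $u^\pm$. For $Z=\{\pm1\}$ and $K=[-1,1]$ this is the limit functional of \cite{CT}. Functions on $X_n$ and on $X$ are compared in the $TL^1$ metric of \cite{GTS}, recalled in Section~\ref{sec:TL}.

\subsection{Main Results}\label{sec:main}

Throughout, $d\geq2$ and $X\subset\R^d$ is open, bounded and connected, with Lipschitz boundary. The data satisfy the following.
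\begin{itemize}
\item[(A1)] $\mu$ is a probability measure on $X$ with a continuous density $\rho:X\to[c_1,c_2]$, where $0<c_1\leq c_2<\infty$.
\item[(A2)] $x_1,x_2,\dots$ are independent with law $\mu$, and $\eps_n\to0$ is a deterministic positive sequence.
\end{itemize}
The potential $V:\R^m\to[0,\infty]$ satisfies the following.
\begin{itemize}
\item[(B1)] $Z=V^{-1}\{0\}$ is finite, has at least two elements, and lies in a compact set $K$ on which $V$ is finite and continuous.
\item[(B2)] There is a $1$-Lipschitz map $P:\{V<\infty\}\to K$ with $P=\Id$ on $K$ and $V\circ P\leq V$.
\item[(B3)] For each $t>0$ there is $C_t>0$ such that $\dist(a,Z)\leq t+C_tV(a)$ for all $a\in\R^m$.
\end{itemize}
The kernel $\eta:\R^d\to[0,\infty)$ satisfies the following.
\begin{itemize}
\item[(C1)] $\eta$ is Borel, bounded, even and compactly supported.
\item[(C2)] $\eta$ is bounded below by a positive constant in a neighbourhood of the origin.
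\end{itemize}

\begin{remark}
Every potential and kernel allowed in \cite{CT} is allowed here, with $K=[-1,1]$ and $P$ the truncation. The Lipschitz condition on $V$ and the regularity condition on $\eta$, called (B4) and (C4) there, are dropped. A multi-class example, in the spirit of \cite{GC}, is $V(a)=\prod_{k=1}^m|a-e_k|^2$ with $P$ the projection onto the simplex $K$ with vertices $e_1,\dots,e_m$. Hard labelling corresponds to $K=Z$ and $V=+\infty$ outside $Z$.
\end{remark}

\begin{theorem}\label{thm:main}
Let $p\geq1$ and assume (A1-2), (B1-3) and (C1-2).

\smallskip\noindent
{\rm(I)} If $n\eps_n^d\to\infty$, then with probability one:
\begin{itemize}
\item (compactness) every sequence $u_n:X_n\to\R^m$ with $\sup_n\cG_n(u_n)<\infty$ is relatively compact in $TL^1$, and $\cG_\infty$ is finite at its cluster points;
\item ($\Gamma$-convergence) $\cG_n$ $\Gamma$-converges to $\cG_\infty$ in $TL^1$.
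\end{itemize}
{\rm(II)} If $\liminf_n n\eps_n^d<\infty$, then both conclusions fail almost surely. More precisely:
\begin{itemize}
\item with probability one there is a sequence with $\cG_n(u_n)=0$ that is not relatively compact in $TL^1$;
\item for each non-constant $u\in BV(X;Z)$, with probability one there are $u_n\to u$ in $TL^1$ with $\liminf_n\cG_n(u_n)<\cG_\infty(u)$.
\end{itemize}
\end{theorem}

As usual, (I) gives convergence of almost minimizers after adding a nonnegative fidelity term that is continuous in $TL^1$. An example is $\frac1n\sum_ik(x_i,u(x_i))$ with $k\geq0$ Lipschitz.

We outline the proof of (I). As in \cite{GTS,CT}, we pass through a nonlocal continuum functional $\cF_\eps$. Those papers compare $\cG_n$ with $\cF_{\eps_n}$ through a transport map that moves every point by $o(\eps_n)$. No such map exists in our regime, and we proceed as follows.
\begin{itemize}
\item[(i)] We divide space into blocks of side $M\eps_n$, and call a block bad if the sample is irregular near it. Bad blocks occur, but they form only a small fraction of any large connected set of blocks.
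\item[(ii)] Given a labelling of bounded energy, we group the bad blocks and the blocks of high energy into connected components. Small components are erased, because one phase surrounds each of them. The large components contain $O(\eps_n^{1-d})$ blocks in total, of which few are bad.
\item[(iii)] We keep the labelling near the large components and replace it by pure phases elsewhere. An isoperimetric estimate shows that this costs $o(1)$, so the constant in the limit is preserved.
\end{itemize}

For the application, define for $Y\subset X_n$, and for $E\subset X$ of finite perimeter,
\[
\Cut_n(Y):=\sum_{x\in Y}\sum_{y\in X_n\setminus Y}\eta\Big(\frac{x-y}{\eps_n}\Big),\qquad
\mathrm{Per}(E):=\frac12\int_{\partial^*E\cap X}\rho^2\int_{\R^d}\eta(h)|h\cdot\nu_E|\dd h\dd\cH^{d-1}.
\]

\begin{corollary}\label{cor:bis}
Assume (A1-2), (C1-2) and $n\eps_n^d\to\infty$. With probability one,
\[
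\lim_{n\to\infty}\frac{\min\{\Cut_n(Y):\#Y=\lfloor n/2\rfloor\}}{n^2\eps_n^{d+1}}=\min\{\mathrm{Per}(E):\mu(E)=\tfrac12\}.
\]
Moreover, the indicator functions of optimal bisections are relatively compact in $TL^1$, and their cluster points are indicator functions of minimizers of the right-hand side.
\end{corollary}

\begin{remark}
The restriction $d\geq2$ is essential. If $d=1$ and $n\eps_n=o(\log n)$, then with high probability any given interval contains a gap much longer than $\eps_n$, across which a label jumps at no cost. We do not treat $d=1$ or the deterministic point clouds that \cite{CT} also covers. Nor do we identify the limit when $n\eps_n^d$ stays bounded.
\end{remark}

\subsection{Related Works}\label{sec:related}

The closest result is \cite[Theorem 1.6]{CT}, which assumes that the $\infty$-Wasserstein distance between $\mu_n$ and $\mu$ is $o(\eps_n)$. The rates quoted above then come from \cite{GTSrate}. The case $p=1$ is due to Thorpe and Theil \cite{TT}, and square lattices were studied by van Gennip and Bertozzi \cite{vGB}. The $TL^1$ framework was introduced by Garc\'ia Trillos and Slep\v cev \cite{GTS} for the graph total variation. For that functional connectivity is needed for compactness of $L^1$-bounded sequences, since a tall spike at an isolated vertex has no energy. Here the potential excludes such spikes.

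M\"uller and Penrose \cite{MP} obtained the limits of Cheeger cuts and minimum bisections for $n\eps_n^d\gg\log n$ and all $d\geq2$. Caroccia, Chambolle and Slep\v cev \cite{CCS} proved $\Gamma$-convergence of graph Mumford-Shah functionals in the same range. We borrow from these papers the idea of matching mass only approximately, inside small cells. Their arguments need every cell to be well sampled, which is the source of the logarithm. Corollary~\ref{cor:bis} removes the logarithm from \cite[Theorem 2.4]{MP} for compactly supported kernels. To our knowledge, neither it nor Theorem~\ref{thm:main} was known when $n\eps_n^d\to\infty$ and $n\eps_n^d=O(\log n)$.

At bounded mean degree one is in the setting of stochastic homogenization, where the limiting coefficients are not explicit. Braides and Piatnitski \cite{BP} treat nearest-neighbour spin energies on planar Poisson sets. Dirichlet energies on Poisson clouds are studied by Braides and Caroccia \cite{BC}, Caroccia \cite{Car}, and Armstrong and Venkatraman \cite{AV}. Controlling irregular regions by percolation estimates is common to these works, and block arguments are classical for random geometric graphs \cite{Pen}. The new ingredient here is Proposition~\ref{prop:compare}, which removes the irregular regions with an arbitrarily small loss of energy.

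For two wells, the continuum result of Section~\ref{sec:cont} is due to Alberti and Bellettini \cite{AB} when $p=2$ and $\rho$ is constant, and to \cite{CT} in general. See \cite{AFL} for nonlocal energies on partitions. We include a proof for several wells because we need it. Its methods, blow-up in the manner of Fonseca and M\"uller \cite{FM} and De Giorgi's averaging, are standard.

\section{Background}\label{sec:back}

\subsection{Notation}

We write $|A|$ for Lebesgue measure, $\#S$ for cardinality, and $\Lambda_n:=n\eps_n^d$. The letter $C$ denotes constants depending only on $X,\rho,p,V,K,\eta$, and subscripts indicate further dependence. Let $\kappa$ be the least distance between two points of $Z$, and let $\pi:K\to Z$ be a Borel nearest-point map. We often use $|a-b|^p\leq C|a-b|$ for $a,b\in K$.

Replacing $(\eps_n,\eta,V)$ by $(R\eps_n,R^{d+1}\eta(R\,\cdot),RV)$ changes neither $\cG_n$ nor $\sigma$. We therefore assume that $\eta$ is supported in the open unit ball.

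\subsection{Transportation theory}\label{sec:TL}

For probability measures $\lambda,\lambda'$ on $X$, $u\in L^1(\lambda;\R^m)$ and $v\in L^1(\lambda';\R^m)$, the $TL^1$ metric is
\[
d_{TL^1}((u,\lambda),(v,\lambda')):=\inf_\Pi\int\big(|x-y|+|u(x)-v(y)|\big)\dd\Pi(x,y),
\]
where $\Pi$ ranges over the couplings of $\lambda$ and $\lambda'$. It is the $1$-Wasserstein distance between the graph measures $(\Id,u)_\#\lambda$ and $(\Id,v)_\#\lambda'$; see \cite[Section 3]{GTS}. If $\lambda=\lambda'$ it is at most $\|u-v\|_{L^1(\lambda)}$. Functions on $X_n$ are always paired with $\mu_n$, and functions on $X$ with $\mu$.

The $\Gamma$-convergence in Theorem~\ref{thm:main} means that $\liminf_n\cG_n(u_n)\geq\cG_\infty(u)$ whenever $u_n\to u$ in $TL^1$, and that each $u$ is the limit of a sequence with $\limsup_n\cG_n(u_n)\leq\cG_\infty(u)$.

\begin{lemma}\label{lem:restrict}
Let $v_n,u:X\to K$ be deterministic Borel functions with $v_n\to u$ in $L^1(X)$. Then $v_n|_{X_n}\to u$ in $TL^1$ almost surely.
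\end{lemma}

\begin{proof}
The empirical measures of the independent pairs $(x_i,u(x_i))$ converge weakly almost surely, and they live on a bounded set. Hence $u|_{X_n}\to u$ in $TL^1$. By Hoeffding's inequality and the Borel-Cantelli lemma, $\|v_n-u\|_{L^1(\mu_n)}\to0$ almost surely.
\end{proof}

\subsection{Functions of bounded variation}

We use the following facts from \cite{AFP}. If $u\in BV(X;Z)$, then $|Du|$ is the measure $|u^+-u^-|\cH^{d-1}$ on $J_u$, and $u$ has an extension $\bar u\in BV(\R^d;\R^m)$ with $|D\bar u|(\partial X)=0$. For $y\in J_u$, let $u_y(x)$ equal $u^+(y)$ if $(x-y)\cdot\nu_u(y)>0$ and $u^-(y)$ otherwise. Let $Q_y(r)=y+rQ$, where $Q$ is a closed unit cube centred at $0$ with a face normal to $\nu_u(y)$. If $f$ is bounded and Borel, then for $\cH^{d-1}$-a.e.\ $y\in J_u$, as $r\to0$,
\begin{equation}\label{eq:blowup}
r^{-d}\int_{Q_y(r)}|u-u_y|\to0,\qquad r^{1-d}\int_{J_u\cap Q_y(r)}f\dd\cH^{d-1}\to f(y).
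\end{equation}
The same holds for open cubes.

We also use the Vitali theorem in the form of \cite[Theorem 1.10]{Fal}. If every point of an $\cH^{d-1}$-measurable set $J$ lies in arbitrarily small members of a family of closed sets, then the family contains a disjoint sequence $U_i$ such that either $\sum_i(\diam\, U_i)^{d-1}=\infty$ or $\cH^{d-1}(J\setminus\bigcup_iU_i)=0$.

\subsection{Connected sets in the lattice}

Two sites $z,z'\in\Z^d$ are \emph{adjacent} if $|z-z'|_\infty=1$. Connectedness, distances and diameters in $\Z^d$ refer to this graph. There are at most $9^{dj}$ connected sets of $j$ sites containing a given site, since each is traced by a walk of at most $2j$ steps.

Let $S$ be finite and connected. Since $d\geq2$, its complement has exactly one infinite component $U_S$. The \emph{hull} of $S$ is $\hat S:=\Z^d\setminus U_S$. It is connected, has the same diameter as $S$, and every edge leaving it starts in $S$. The \emph{outer boundary} of $S$ is the set of sites of $U_S$ adjacent to $S$.

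\begin{lemma}\label{lem:lattice}
The outer boundary of $S$ is connected. If $S,S'$ are finite, connected, disjoint and not adjacent, then their hulls are either nested, or disjoint and not adjacent.
\end{lemma}

\begin{proof}
The first claim is classical, and we recall the argument of Tim\'ar \cite{Tim}. Suppose the outer boundary splits into nonempty, mutually non-adjacent parts $\partial_1,\partial_2$. Every triangle contains either zero or two edges from $S$ to $\partial_1$. Triangles generate all cycles modulo two, so every closed walk uses an even number of these edges. But a walk from $\partial_1$ to $\partial_2$ inside $U_S$, returning through $S$, uses exactly one.

For the second claim, if $S'\subset\hat S$ then $U_S$ avoids $S'$, so $\hat S'\subset\hat S$. The case $S\subset\hat S'$ is symmetric. Otherwise $S'\subset U_S$ and $S\subset U_{S'}$. Then the connected set $\hat S$ avoids $S'$ and so lies in $U_{S'}$. An edge between the two hulls would join $S$ to $S'$.
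\end{proof}

\subsection{Concentration inequalities}

Let $y_1,\dots,y_N$ be independent and identically distributed, let $g$ take values in $[0,b]$, and let $U$ be the average of $g(y_i,y_j)$ over $i\neq j$. Hoeffding \cite{Hoe} proved that, for $t>0$,
\begin{equation}\label{eq:hoeffding}
\mathbb P(U\geq\E U+t)\leq\exp(-2\lfloor N/2\rfloor t^2/b^2).
\end{equation}
Next, let $Y_1,\dots,Y_n\in[0,b]$ be adapted to a filtration, with conditional means $\bar Y_j$ given the past. For $\theta\in(0,1]$ and $t>0$,
\begin{equation}\label{eq:mart}
\mathbb P\Big(\sum_jY_j\geq(1+\theta)\sum_j\bar Y_j+\frac{bt}\theta\Big)\leq e^{-t}.
\end{equation}
This standard bound follows from Markov's inequality. Indeed, $e^{\theta y}\leq1+\theta(1+\theta)y$ on $[0,1]$, so $\exp\big(\frac\theta b\sum_{j\leq k}(Y_j-(1+\theta)\bar Y_j)\big)$ is a supermartingale.

\section{Convergence of the Non-Local Continuum Model}\label{sec:cont}

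For Borel $A\subset X$ and $v:A\to K$ let
\[
\cF_\eps(v,A):=\frac1\eps\int_A\int_A\eta_\eps(x-y)|v(x)-v(y)|^p\dd\mu(x)\dd\mu(y)+\frac1\eps\int_AV(v)\dd\mu.
\]

\begin{theorem}\label{thm:cont}
Assume (A1), (B1-3) and (C1-2), and let $\eps_n\to0$.
\begin{itemize}
\item[(a)] Let $A_n\subset X$ be open sets that eventually contain each compact subset of $X$. If $v_n:X\to K$ satisfy $\sup_n\cF_{\eps_n}(v_n,A_n)<\infty$, then $(v_n)$ is relatively compact in $L^1(X)$. If moreover $v_n\to u$, then $u\in BV(X;Z)$ and
\[
\max\big\{C^{-1}|Du|(X),\ \cG_\infty(u)\big\}\leq\liminf_n\cF_{\eps_n}(v_n,A_n).
\]
\item[(b)] For each $u\in BV(X;Z)$ there are Borel functions $v_n:X\to K$ with $v_n\to u$ in $L^1(X)$ and $\limsup_n\cF_{\eps_n}(v_n,X)\leq\cG_\infty(u)$.
\end{itemize}
\end{theorem}

In particular $|Du|(X)\leq C\cG_\infty(u)$, so $\cG_\infty(u)>0$ unless $u$ is constant.

\subsection{Compactness}

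If $a,b\in K$ and $\pi a\neq\pi b$, then one of $\dist(a,Z)$, $\dist(b,Z)$ and $|a-b|$ is at least $\kappa/3$. Hence
\[
|\pi a-\pi b|\leq C\big(|a-b|^p+V(a)+V(b)\big).
\]
By (C2) there is a smooth probability density $\varphi$ with $\varphi+|\nabla\varphi|\leq C\eta$. Given $v:A\to K$ and an open set $A'$ with $A'+B(0,\eps)\subset A$, put $\bar v:=\varphi_\eps*(\pi v)$ on $A'$. Writing $\nabla\bar v(x)=\int\nabla\varphi_\eps(x-y)(\pi v(y)-\pi v(x))\dd y$, and similarly for $\bar v-\pi v$, we obtain
\begin{equation}\label{eq:moll}
\int_{A'}|\nabla\bar v|+\frac1\eps\int_{A'}|\bar v-\pi v|\leq C\cF_\eps(v,A).
\end{equation}
By (B3), for every $t>0$,
\begin{equation}\label{eq:round}
\int_{A'}|v-\pi v|\leq t|A'|+C_t\eps\cF_\eps(v,A).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cont} (Compactness)]
On each open $A'\Subset X$, the functions $\bar v_n$ are bounded in $BV$ by \eqref{eq:moll}. Both $\bar v_n-\pi v_n$ and $v_n-\pi v_n$ tend to zero in $L^1(A')$. As $K$ and $X$ are bounded, a diagonal argument gives compactness in $L^1(X)$, with $Z$-valued limits. Lower semicontinuity gives $|Du|(A')\leq C\liminf_n\cF_{\eps_n}(v_n,A_n)$ for every $A'$.
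\end{proof}

The next estimate is needed in Section~\ref{sec:graph}, where it matters that the exponent exceeds one.

\begin{lemma}\label{lem:iso}
Let $Q$ be a cube with $Q+B(0,\eps)\subset A\subset X$, and let $v:A\to K$. There is $\alpha\in Z$ such that, for all $t>0$,
\[
\int_Q|v-\alpha|\leq C\cF_\eps(v,A)^{\frac d{d-1}}+t|Q|+C_t\eps\cF_\eps(v,A).
\]
\end{lemma}

\begin{proof}
Let $a$ be the mean of $\bar v$ on $Q$, and let $\alpha\in Z$ be nearest to $a$. Where $\pi v\neq\alpha$ we have $|\pi v-a|\geq\kappa/2$, so $|\bar v-a|\geq\kappa/4$ or $|\bar v-\pi v|\geq\kappa/4$. The Chebyshev and Sobolev-Poincar\'e inequalities give
\[
|Q\cap\{\pi v\neq\alpha\}|\leq C\Big(\int_Q|\nabla\bar v|\Big)^{\frac d{d-1}}+C\int_Q|\bar v-\pi v|.
\]
Now apply \eqref{eq:moll} and \eqref{eq:round}.
\end{proof}

\subsection{Preliminary results}

Call $w\in\cU(\Sigma,\alpha,\beta,\nu)$ a \emph{slab profile} if, for some $L$, it equals $\alpha$ on $\{y\cdot\nu>L\}$ and $\beta$ on $\{y\cdot\nu<-L\}$. Redefining a general $w$ in this way increases \eqref{eq:cell} only through pairs of points on opposite sides of $\{|y\cdot\nu|=L\}$. Their contribution vanishes as $L\to\infty$. So $\sigma$ is also the infimum over slab profiles.

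The value \eqref{eq:cell} of a rotated slab profile is continuous in $\lambda$ and in the rotation $O$, because $O\mapsto\eta\circ O$ is continuous in $L^1$. Hence $\sigma$ is upper semicontinuous, and in particular Borel. Testing with a step function gives $\sigma\leq C$ for $\lambda\leq c_2$.

\begin{lemma}\label{lem:cover}
Let $u\in BV(X;Z)$ and $\gamma\in(0,\frac12)$. There are finitely many points $y_j\in J_u$ and disjoint cubes $Q_j=Q_{y_j}(r_j)\subset X$ with the following properties. Write $Q_j(t)=Q_{y_j}(t)$, $u_j=u_{y_j}$, $\rho_j=\rho(y_j)$ and $\sigma_j=\sigma(\rho,u^+,u^-,\nu_u)(y_j)$. Then
\begin{itemize}
\item[(i)] $\int_{Q_j}|u-u_j|\leq\gamma^2r_j^d$, and $|\rho/\rho_j-1|\leq\gamma$ on $Q_j$;
\item[(ii)] $\sum_jr_j^{d-1}\leq C_u$ and $|\sum_j\rho_j\sigma_jr_j^{d-1}-\cG_\infty(u)|\leq C_u\gamma$;
\item[(iii)] $|Du|\big(X\setminus\bigcup_j\operatorname{int}Q_j((1-\gamma)r_j)\big)\leq C_u\gamma$.
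\end{itemize}
\end{lemma}

\begin{proof}
Let $f=\rho\,\sigma(\rho,u^+,u^-,\nu_u)$. By \eqref{eq:blowup}, for a.e.\ $y\in J_u$ and all small $r$, the cube $Q=Q_y(r)$ satisfies (i) and
\begin{gather*}
\cH^{d-1}(J_u\cap Q)\geq\tfrac12r^{d-1},\qquad\Big|\int_{J_u\cap Q}f\dd\cH^{d-1}-f(y)r^{d-1}\Big|\leq\gamma r^{d-1},\\
\cH^{d-1}\big(J_u\cap Q\setminus\operatorname{int}Q_y((1-\gamma)r)\big)\leq d\gamma r^{d-1}.
\end{gather*}
Any disjoint family of such cubes has $\sum r^{d-1}\leq2\cH^{d-1}(J_u)$. By the Vitali theorem, finitely many disjoint ones cover $J_u$ up to a set of $\cH^{d-1}$-measure at most $\gamma$. Summing the estimates gives (ii) and (iii).
\end{proof}

Let $\cF^j_\eps$ be defined as $\cF_\eps$, but with Lebesgue measure in place of $\mu$ and a factor $\rho_j$ in front of the double integral. By (i),
\begin{equation}\label{eq:freeze}
(1-\gamma)^2\rho_j\cF_\eps^j(v,Q_j)\leq\cF_\eps(v,Q_j)\leq(1+\gamma)^2\rho_j\cF^j_\eps(v,Q_j).
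\end{equation}
By Fubini's theorem, for integrable $f\geq0$ and small $\eps$ there is $t\in((1-\gamma)r_j,(1-\gamma/2)r_j)$ with
\begin{equation}\label{eq:average}
\frac1\eps\int_{Q_j(t)\setminus Q_j(t-2\eps)}f\leq\frac4{\gamma r_j}\int_{Q_j}f.
\end{equation}

\subsection{The Liminf Inequality}

\begin{proof}[Proof of Theorem~\ref{thm:cont} (Liminf)]
Take the cubes of Lemma~\ref{lem:cover}, which lie in $A_n$ for large $n$. Fix $j$, write $\eps=\eps_n$, and choose $t$ by \eqref{eq:average} with $f=|v_n-u_j|$. Consider the infinite cylinder that extends $Q_j$ in the direction $\nu_u(y_j)$. Let $z$ equal $v_n$ on $Q_j(t)$ and $u_j$ on the rest of the cylinder, and extend $z$ periodically. Then $z(y_j+\eps\,\cdot)$ is admissible in \eqref{eq:cell} for a cube of side $r_j/\eps$. Therefore
\[
\sigma_jr_j^{d-1}\leq\frac{\rho_j}\eps\int_{\text{cylinder}}\int_{\R^d}\eta_\eps(x-y)|z(x)-z(y)|^p\dd y\dd x+\frac1\eps\int_{Q_j(t)}V(v_n).
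\]
For small $\eps$, the other periodic copies of $Q_j(t)$ are farther than $\eps$ from the cylinder. For pairs not both in $Q_j(t)$ we use
\[
|z(x)-z(y)|^p\leq C\big(|z-u_j|(x)+|u_j(x)-u_j(y)|+|z-u_j|(y)\big).
\]
The first and last terms vanish unless their argument lies in $Q_j(t)\setminus Q_j(t-2\eps)$. The middle term vanishes unless $x$ is within $\eps$ of the jump plane of $u_j$ and outside $Q_j(t-2\eps)$. Such $x$ fill a volume of at most $C\eps\gamma r_j^{d-1}$. Hence
\[
\sigma_jr_j^{d-1}\leq\cF_\eps^j(v_n,Q_j)+\frac C{\gamma r_j}\int_{Q_j}|v_n-u_j|+C\gamma r_j^{d-1}.
\]
By Lemma~\ref{lem:cover}(i), $\liminf_n\cF_{\eps_n}^j(v_n,Q_j)\geq(\sigma_j-C\gamma)r_j^{d-1}$. Sum over $j$, use \eqref{eq:freeze} and Lemma~\ref{lem:cover}(ii), and let $\gamma\to0$.
\end{proof}

\subsection{The Limsup Inequality}

\begin{proof}[Proof of Theorem~\ref{thm:cont} (Limsup)]
Take again the cubes of Lemma~\ref{lem:cover}. For each $j$ choose a slab profile $w_j$, with period cube $\Sigma_j$, whose value \eqref{eq:cell} is at most $\sigma_j+\gamma$. Set $w_{j,\eps}(x)=w_j((x-y_j)/\eps)$, so that $w_{j,\eps}\to u_j$ in $L^1(Q_j)$. The central section of $Q_j$ is covered by $(1+o(1))r_j^{d-1}/\cH^{d-1}(\eps\Sigma_j)$ period cells. Hence
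\[
\limsup_{\eps\to0}\cF_\eps^j(w_{j,\eps},Q_j)\leq(\sigma_j+\gamma)r_j^{d-1}.
\]
Choose $t_j$ by \eqref{eq:average} with $f=|w_{j,\eps}-u|$. Let $v_\eps=w_{j,\eps}$ on $Q_j(t_j)$, and $v_\eps=u$ on the rest of $X$.

Let $F=\overline X\setminus\bigcup_j\operatorname{int}Q_j((1-\gamma)r_j)$. For small $\eps$, an interacting pair that is not contained in a single $Q_j(t_j)$ has a point in $F$. Estimating such pairs as in the previous proof, with $u$ in place of $u_j$, gives
\[
\cF_\eps(v_\eps,X)\leq\sum_j\Big(\cF_\eps(w_{j,\eps},Q_j)+\frac C{\gamma r_j}\int_{Q_j}|w_{j,\eps}-u|\Big)+\frac C\eps\int_F\int_{\R^d}\eta_\eps(h)|\bar u(x+h)-\bar u(x)|\dd h\dd x.
\]
The last term is at most $C|D\bar u|(F+\overline{B(0,\eps)})$, which tends to $C|D\bar u|(F)\leq C_u\gamma$. By Lemma~\ref{lem:cover} and \eqref{eq:freeze},
\[
\limsup_{\eps\to0}\cF_\eps(v_\eps,X)\leq\cG_\infty(u)+C_u\gamma,\qquad\limsup_{\eps\to0}\|v_\eps-u\|_{L^1}\leq\gamma^2|X|.
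\]
A diagonal argument in $\gamma$ finishes the proof.
\end{proof}

\section{Convergence of the Graphical Model}\label{sec:graph}

In this section we prove Theorem~\ref{thm:main}(I). We assume $\Lambda_n\to\infty$, take $n$ so large that $\eps_n\leq1\leq\Lambda_n$, and write $\eps=\eps_n$.

\subsection{Good and Bad Blocks}

Given an integer $M\geq4$, let $s:=M\eps$. A \emph{block} is a cube $B=s(z+[0,1)^d)$, which we identify with the site $z\in\Z^d$. The concentric cubes of sides $3s$ and $5s$ are denoted by $B^+$ and $B^{++}$. A block is \emph{interior} if $B^{++}\subset X$. Finally, let
\[
\ell=\ell_n:=\big\lceil\eps^{-1/(2d)}\big\rceil.
\]

\begin{proposition}\label{prop:blocks}
Fix $M\geq4$ and $\delta,\theta\in(0,\frac12)$. There are maps $T_n:X\to X_n$ and a division of the interior blocks into good and bad ones, both depending on the sample, such that the following hold.
\begin{itemize}
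\item[(i)] Let $G_n$ be the union of the cubes $B^{++}$ with $B$ good. Then $|T_nx-x|\leq\sqrt d\,\eps$ on $G_n$, and $(T_n)_\#(\mu|_{G_n})\leq(1+\delta)\mu_n$.
\item[(ii)] If $B$ is good, $u:X_n\to K$ and $w=u\circ T_n$, then
\[
\frac1\eps\int_{B^{++}}\int_{B^{++}}\big|\eta_\eps(x-y)-\eta_\eps(T_nx-T_ny)\big|\,|w(x)-w(y)|^p\dd\mu\dd\mu\leq\delta s^{d-1}.
\]
\item[(iii)] With probability one, for all large $n$, every connected set $S$ of at least $\ell_n$ interior blocks contains at most $\theta\,\#S$ bad blocks.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. Construction.} Let $\delta'>0$ be chosen below. Take $\tilde\eta\in C_c(\R^d)$ such that $g:=|\eta-\tilde\eta|$ has integral at most $\delta'$. Take an integer $k$ such that $\tilde\eta$ varies by at most $\delta'$ over distances up to $2\sqrt d/k$. Divide the blocks into cubic \emph{cells} of side $\eps/k$.

If a cell $c\subset X$ contains $N_c\geq1$ sample points, split it into $N_c$ Borel sets of equal $\mu$-measure, and let $T_n$ send these sets to the $N_c$ points, one to each. Elsewhere put $T_n=x_1$. Call an interior block $B$ \emph{good} if
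\begin{itemize}
\item[(G1)] $n\mu(c)/(1+\delta)\leq N_c\leq2n\mu(c)$ for every cell $c\subset B^{++}$;
\item[(G2)] the average of $g((x_i-x_j)/\eps)$ over ordered pairs of distinct sample points in $B^{++}$ is at most $(1+c_2/c_1)\delta'$.
\end{itemize}
Property (i) follows from (G1).

In (ii), pairs with $T_nx=T_ny$ contribute nothing. For the other pairs,
\[
\eps^d\big|\eta_\eps(x-y)-\eta_\eps(T_nx-T_ny)\big|\leq g\Big(\frac{x-y}\eps\Big)+\delta'+g\Big(\frac{T_nx-T_ny}\eps\Big).
\]
Each term on the right has integral at most $C_M\delta'\eps^{2d}$ over these pairs. For the last term this follows from (i) and (G2), since $B^{++}$ contains at most $C_Mn\eps^d$ sample points by (G1). So the left side of (ii) is at most $C_M\delta'\eps^{d-1}$. We choose $\delta'$ with $C_M\delta'\leq\delta$.

\emph{Step 2. The probability of a bad block.} Replace the sample by a Poisson process of intensity $n\mu$, with goodness still defined by (G1-2). Below, $c',c''>0$ depend on the fixed parameters but not on $n$.

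There are $(5Mk)^d$ cells in $B^{++}$, each with mean count at least $c_1k^{-d}\Lambda_n$. By Chernoff's bound, (G1) fails with probability exponentially small in $\Lambda_n$. If (G1) holds, then $B^{++}$ contains $N\geq c_1\Lambda_n/2$ points. Given $N$, the points in $B^{++}$ are independent with law proportional to $\mu|_{B^{++}}$. The average in (G2) then has mean at most
\[
c_2\eps^d\delta'/\mu(B^{++})\leq c_2\delta'/c_1.
\]
By \eqref{eq:hoeffding}, it follows that for large $n$ each interior block is bad with probability at most $e^{-c'\Lambda_n}$.

\emph{Step 3. A Peierls estimate.} Distinct blocks that are congruent modulo $5\Z^d$ have disjoint cubes $B^{++}$, so they are bad independently. If a set of $j$ blocks has more than $\theta j$ bad members, then at least $5^{-d}\theta j$ of these are congruent. There are at most $|X|\eps^{-d}\leq|X|n$ interior blocks. For large $n$, the probability that the property in (iii) fails is therefore at most
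\[
|X|n\sum_{j\geq\ell}9^{dj}\,2^j\exp(-c'5^{-d}\theta\Lambda_nj)\leq Cn\exp(-c''\Lambda_n\ell).
\]
Since $\Lambda_n\geq1$, we have $\Lambda_n\ell\geq\Lambda_n^{1/(2d^2)}\eps^{-1/(2d)}=n^{1/(2d^2)}$.

The Poisson process has exactly $n$ points with probability at least $1/(e\sqrt n)$, and on this event it is distributed as $X_n$. For $X_n$, the failure probability is thus at most $Cn^{3/2}\exp(-c''n^{1/(2d^2)})$. This is summable, and (iii) follows from the Borel-Cantelli lemma.
\end{proof}

\subsection{Comparison with the Continuum Model}

Let $X^\gamma:=\{x\in X:\dist(x,\partial X)>\gamma\}$.

\begin{proposition}\label{prop:compare}
With probability one the following holds. For all $H,\gamma>0$ there is $n_0$ such that, whenever $n\geq n_0$ and $u:X_n\to K$ satisfies $\cG_n(u)\leq H$, there is $v:X\to K$ with
\[
\cF_{\eps_n}(v,X^\gamma)\leq\cG_n(u)+\gamma,\qquad d_{TL^1}((u,\mu_n),(v,\mu))\leq\gamma.
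\]
\end{proposition}

\begin{proof}
We work on the event that Proposition~\ref{prop:blocks}(iii) holds for all $M$ and all rational $\delta,\theta$. Let $X'$ be an open set with $X^\gamma\subset X'\Subset X$, and let $\zeta>0$ be small. The parameters are chosen in the order $X'$, $\zeta$, $M$, $\delta$, $\theta$, and then $n$ is taken large, independently of $u$.

By Lemma~\ref{lem:iso} with $t=\zeta^{d/(d-1)}$, we can choose $M=M(\zeta)$ so that, for every interior block $B$ and every $w:X\to K$,
\begin{equation}\label{eq:calm}
\cF_\eps(w,B^{++})\leq\zeta s^{d-1}\quad\Longrightarrow\quad\int_{B^+}|w-\alpha_B|\leq C_0\zeta^{\frac d{d-1}}s^d\ \text{ for some }\alpha_B\in Z.
\end{equation}
Here $C_0$ does not depend on $\zeta$ or $M$. We require $2C_0\zeta^{d/(d-1)}<\kappa$ and $\delta\leq\zeta/2$.

Let $\cJ$ be the set of blocks meeting $X'$. Since $\ell s\to0$, for large $n$ every block within lattice distance $3\ell$ of $\cJ$ is interior. From now on $w:=u\circ T_n$.

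\emph{Step 1. Calm and active blocks.} Call a good block $B$ \emph{calm} if $\cF_\eps(w,B^{++})\leq\zeta s^{d-1}$, and \emph{active} otherwise. A calm block carries the label $\alpha_B$ from \eqref{eq:calm}. Adjacent calm blocks $B,B'$ have the same label, because $B\subset B^+\cap(B')^+$ gives $|\alpha_B-\alpha_{B'}|<\kappa$.

Let $\tilde\cF$ be defined as $\cF_\eps$, with kernel $\eta_\eps(T_nx-T_ny)$. By Proposition~\ref{prop:blocks}(i),
\begin{equation}\label{eq:tilde}
\tilde\cF(w,G_n)\leq(1+\delta)^2\cG_n(u).
\end{equation}
By Proposition~\ref{prop:blocks}(ii), an active block has $\tilde\cF(w,B^{++})\geq\frac12\zeta s^{d-1}$. Each point lies in at most $5^d$ of the cubes $B^{++}$. So the number $a$ of active blocks satisfies
\begin{equation}\label{eq:active}
a\leq CH\zeta^{-1}s^{1-d}.
\end{equation}

Consider the connected components of the set of interior blocks that are bad or active. Call a component \emph{large} if its diameter is at least $\ell$, and \emph{small} otherwise. Let $\cS$ be the union of the large components. By Proposition~\ref{prop:blocks}(iii), at most $\theta\,\#\cS$ blocks of $\cS$ are bad. The others are active, so
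\begin{equation}\label{eq:large}
\#\cS\leq2a\leq CH\zeta^{-1}s^{1-d}.
\end{equation}
Let $\cS^+$ consist of $\cS$ and the interior blocks adjacent to it. Then $\#\cS^+\leq3^d\,\#\cS$, and every block of $\cS^+\setminus\cS$ is calm.

\emph{Step 2. Erasing the small components.} In Steps 2-5, ``hull'' means the hull of a small component, and only hulls that meet $\cJ$ are considered. If $\hat S$ is such a hull, the outer boundary of $S$ consists of interior blocks, which must be calm. It is connected by Lemma~\ref{lem:lattice}, so its blocks share one label $\alpha_S$. By the same lemma, the maximal hulls are pairwise disjoint and not adjacent.

Define $\chi:\cJ\setminus\cS\to Z$ as follows. If $B$ lies in a maximal hull $\hat S$, put $\chi(B)=\alpha_S$. Otherwise $B$ is calm, and we put $\chi(B)=\alpha_B$. This function has two properties.
\begin{itemize}
\item[(P1)] Adjacent blocks of $\cJ\setminus\cS$ have the same value of $\chi$.
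\item[(P2)] $\chi(B)=\alpha_B$ for all $B\in\cJ\cap(\cS^+\setminus\cS)$.
\end{itemize}
Property (P1) is clear if both blocks lie in the same maximal hull, or if neither lies in a hull. Otherwise one lies in a maximal hull $\hat S$, and the other lies on the outer boundary of $S$ and in no hull. Both values are then $\alpha_S$.

For (P2), a large component together with its neighbours is connected, avoids any small component $S$, and has diameter larger than that of $\hat S$. It therefore lies in $U_S$. So no block of $\cS^+$ belongs to a hull.

\emph{Step 3. The hulls have small volume.} Partition $\Z^d$ into segments of $\ell+1$ consecutive blocks in the direction $e_1$, and keep the segments that meet $\cJ$. They consist of interior blocks, so their total volume is at most $|X|$. Applying Proposition~\ref{prop:blocks}(iii) to each of them shows that
\begin{equation}\label{eq:badvol}
\text{the bad blocks in $\cJ$ have total volume at most }\theta|X|.
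\end{equation}

Fix such a segment $L$. If a hull $\hat S$ meets $L$, then $S$ meets $L$, because $\diam\,\hat S<\diam\, L$. Moreover $\#(L\cap\hat S)\leq\diam\, S+1\leq\#S$. Let $S_L$ be the union of the components whose hulls meet $L$. Then at most $\#S_L$ blocks of $L$ lie in hulls.

The set $L\cup S_L$ is connected and has more than $\ell$ blocks, and each block of $S_L$ is bad or active. Hence
\[
\#S_L\leq\theta(\#L+\#S_L)+a_L,
\]
where $a_L$ is the number of active blocks within distance $\ell$ of $L$. This gives $\#S_L\leq2\theta\,\#L+2a_L$. We sum over $L$, using $\sum_La_L\leq(2\ell+1)^da$, the bound \eqref{eq:active} and $\ell^d\leq C\eps^{-1/2}$. It follows that the blocks of $\cJ$ lying in hulls have total volume at most
\begin{equation}\label{eq:hullvol}
2\theta|X|+CH\zeta^{-1}M\eps^{1/2}.
\end{equation}

\emph{Step 4. Gluing.} Let $D(x)$ be the Euclidean distance from $x$ to the union of the blocks in $\cS$, with $D=\infty$ if $\cS$ is empty. Regard $\chi$ as a function that is constant on each block. For $t\in(\eps,s/2)$ let $A_t:=\{x\in X':D(x)<t\}$, and define
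\[
v:=\chi\ \text{ on }X'\setminus A_t,\qquad v:=w\ \text{ on the rest of }X.
\]
By (P1), and since $\chi$ takes values in $Z$, we have $\cF_\eps(v,X'\setminus A_t)=0$.

The set $A_t$ is covered by the blocks of $\cS^+$. At most $\theta\,\#\cS$ of these are bad. All terms of the energy involving a point of a given block add up to at most $Cs^d/\eps=CMs^{d-1}$. For pairs of points in good blocks, note that $x\in B$ and $|x-y|<\eps$ imply $y\in B^{++}$. Proposition~\ref{prop:blocks}(ii) and \eqref{eq:tilde} then give
\[
\cF_\eps(v,A_t)\leq(1+\delta)^2\cG_n(u)+C(\delta+\theta M)s^{d-1}\,\#\cS.
\]

It remains to estimate pairs $x\in A_t$, $y\in X'\setminus A_t$ with $|x-y|<\eps$. For these, $0<t-\eps<D(x)<t$, so $x$ lies in a block of $\cS^+\setminus\cS$. Also $\chi(y)=\chi(x)$ by (P1). Their contribution is therefore at most
\[
\frac C\eps\int_{X'\cap\{t-\eps<D<t\}}|w-\chi|.
\]
We average over $t\in(\eps,s/2)$, an interval of length at least $s/4$. By (P2) and \eqref{eq:calm}, there is a value of $t$ for which this contribution is at most
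\[
\frac Cs\sum_{B\in\cS^+\setminus\cS}\int_B|w-\alpha_B|\leq C\zeta^{\frac d{d-1}}s^{d-1}\,\#\cS.
\]
Fix this $t$. By \eqref{eq:large},
\begin{equation}\label{eq:energy}
\cF_\eps(v,X')\leq(1+\delta)^2\cG_n(u)+CH\Big(\zeta^{\frac1{d-1}}+\frac{\delta+\theta M}\zeta\Big).
\end{equation}

\emph{Step 5. The distance from $u$ to $v$.} Outside the hulls, $v$ differs from $w$ only in calm blocks, and there only by taking the value $\alpha_B$. By \eqref{eq:calm} and \eqref{eq:hullvol},
\[
\|v-w\|_{L^1(\mu)}\leq C\big(\zeta^{\frac d{d-1}}+\theta+H\zeta^{-1}M\eps^{1/2}\big).
\]
The marginals of $(1+\delta)^{-1}(T_n,\Id)_\#(\mu|_{G_n})$ are bounded by $\mu_n$ and $\mu$, so this measure can be completed to a coupling. It is carried by pairs $(T_nx,x)$ with $|T_nx-x|\leq\sqrt d\,\eps$ and $u(T_nx)=w(x)$. By \eqref{eq:badvol}, the mass to be added is at most $\delta+\mu(X\setminus X')+c_2\theta|X|$. Hence
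\begin{equation}\label{eq:distance}
d_{TL^1}((u,\mu_n),(v,\mu))\leq C\big(\mu(X\setminus X')+\zeta^{\frac d{d-1}}+\delta+\theta+\eps+H\zeta^{-1}M\eps^{1/2}\big).
\end{equation}

The constants $C$ in \eqref{eq:energy} and \eqref{eq:distance} do not depend on the parameters. Choose $X'$ large and $\zeta$ small, which fixes $M$. Then choose $\delta,\theta$ small and rational, and finally $n$ large. This gives the two required bounds.
\end{proof}

\subsection{Compactness and the Liminf Inequality}

\begin{proof}[Proof of Theorem~\ref{thm:main}(I) (Compactness and Liminf)]
We work on the event of Proposition~\ref{prop:compare}. Suppose that $\cG_n(u_n)\leq H$ along a subsequence. By (B2), $\cG_n(Pu_n)\leq\cG_n(u_n)$ and $|u_n-Pu_n|\leq2\,\dist(u_n,Z)$. By (B3),
\[
\|u_n-Pu_n\|_{L^1(\mu_n)}\leq2t+2C_t\eps_nH\qquad\text{for all }t>0.
\]
So we may assume that $u_n$ takes values in $K$.

Applying Proposition~\ref{prop:compare} with $\gamma_n\to0$ slowly enough, we obtain $v_n:X\to K$ with
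\[
\cF_{\eps_n}(v_n,X^{\gamma_n})\leq\cG_n(u_n)+\gamma_n,\qquad d_{TL^1}((u_n,\mu_n),(v_n,\mu))\to0.
\]
By Theorem~\ref{thm:cont}(a), a further subsequence of $v_n$ converges in $L^1$ to some $u\in BV(X;Z)$. Along it, $u_n\to u$ in $TL^1$ and $\cG_\infty(u)\leq\liminf\cG_n(u_n)$. This proves compactness. The liminf inequality follows by starting from a subsequence that realizes the lower limit.
\end{proof}

\subsection{The Limsup Inequality}

We restrict the continuum recovery sequence to the sample. The next lemma shows that this requires no regularity of the sequence, the kernel or the potential.

\begin{lemma}\label{lem:conc}
Let $f:X\times X\to[0,1]$ be symmetric and Borel, let $f_0:X\to[0,1]$ be Borel, and let $\theta\in(0,1]$. For $n\geq2$, with probability at least $1-Cn^{-3}$,
\begin{multline*}
\frac1{\eps n^2}\sum_{i\neq j}\eta_\eps(x_i-x_j)f(x_i,x_j)+\frac1{\eps n}\sum_if_0(x_i)\\
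\leq\frac{(1+\theta)^2}\eps\Big(\int_X\int_X\eta_\eps(x-y)f(x,y)\dd\mu\dd\mu+\int_Xf_0\dd\mu\Big)+\frac{C(\log n)^2}{\theta\sqrt n}.
\end{multline*}
\end{lemma}

\begin{proof}
Each use of \eqref{eq:mart} below has $t=4\log n$. Apply it first to the number of points in each of the at most $Cn$ grid cubes of side $\eps$ that meet $X$. Outside an event of probability $Cn^{-3}$, every ball of radius $\eps$ then contains at most $C(\Lambda_n+\log n)$ sample points.

Let $h(x,y)=\eps^{-1}n^{-2}\eta_\eps(x-y)f(x,y)$, so that $h\leq C/(n\eps\Lambda_n)$. Let $Y_j=\sum_{i<j}h(x_i,x_j)$. Outside the exceptional event, $Y_j\leq b:=C\log n/(n\eps)$ for all $j$. Put $\bar h(x)=\int h(x,y)\dd\mu(y)$. The conditional mean of $\min\{Y_j,b\}$ given $x_1,\dots,x_{j-1}$ is at most $\sum_{i<j}\bar h(x_i)$. By \eqref{eq:mart}, with probability at least $1-Cn^{-3}$,
\[
\sum_jY_j\leq(1+\theta)\sum_i(n-i)\bar h(x_i)+\frac{4b\log n}\theta.
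\]
The variables $(n-i)\bar h(x_i)$ are independent and bounded by $C/(n\eps)\leq b$. Their means add up to at most $\frac12n^2\iint h\dd\mu\dd\mu$. Apply \eqref{eq:mart} to them, and also to the variables $f_0(x_i)/(n\eps)$. The lemma follows, because the double sum equals $2\sum_jY_j$ and $n\eps\geq n^{1-1/d}\geq\sqrt n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(I) (Limsup)]
Fix $u\in BV(X;Z)$, take $v_n$ from Theorem~\ref{thm:cont}(b), and let $u_n=v_n|_{X_n}$. By Lemma~\ref{lem:restrict}, $u_n\to u$ in $TL^1$ almost surely. Apply Lemma~\ref{lem:conc} to a fixed multiple of $|v_n(x)-v_n(y)|^p$ and of $V(v_n)$. By the Borel-Cantelli lemma, almost surely,
\[
\limsup_n\cG_n(u_n)\leq(1+\theta)^2\cG_\infty(u)\qquad\text{for every rational }\theta\in(0,1].
\]
So $u_n$ is a recovery sequence.

The exceptional set depends on $u$. To remove this dependence, take a countable dense subset of $\{(u,\cG_\infty(u)):u\in BV(X;Z)\}\subset L^1(X;\R^m)\times\R$. Almost surely each of its members has a recovery sequence. A diagonal argument then gives one for every $u\in BV(X;Z)$. When $\cG_\infty(u)=\infty$ only a sequence converging to $u$ is needed. It is obtained by approximating $u$ with bounded continuous functions.
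\end{proof}

\section{Sharpness of the Scaling}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:main}(II)]
Let $\cN$ be an infinite set of integers on which $\Lambda_n\leq L$. Join two points of $X_n$ if their distance is less than $\eps_n$. Points that are not joined do not interact. Conditionally on one or two sample points, the probability that no other point is joined to them is at least
\[
\big(1-2c_2|B(0,1)|\eps_n^d\big)^n\geq q:=\exp\big(-4c_2|B(0,1)|L\big)
\]
for large $n\in\cN$.

\emph{Step 1. Compactness fails.} Fix $\alpha\neq\beta$ in $Z$. Let $u_n(x_i)=\beta$ if $i$ is even and $x_i$ is isolated, and $u_n(x_i)=\alpha$ otherwise. Then $\cG_n(u_n)=0$.

Let $\Phi:=\limsup_{n\in\cN}\mu_n(\{u_n=\beta\})$. By Fatou's lemma for upper limits, $\E\Phi\geq q/2$. Finite permutations of the sequence $(x_i)$ do not change $\Phi$. By the Hewitt-Savage zero-one law, $\Phi\geq q/2$ almost surely.

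Take a subsequence that realizes $\Phi$, and suppose that a further subsequence converges in $TL^1$ to some $u$. The points of odd index show that $(\Id,u)_\#\mu\geq\frac12\mu\otimes\delta_\alpha$. This forces $u=\alpha$ almost everywhere. But $\int|u-\alpha|\dd\mu=\lim\int|u_n-\alpha|\dd\mu_n=\Phi|\beta-\alpha|>0$, a contradiction.

\emph{Step 2. The liminf inequality fails.} Let $u\in BV(X;Z)$ be non-constant, so that $0<\cG_\infty(u)<\infty$. Take $v_n$ from Theorem~\ref{thm:cont}(b). On each connected component of the graph with one or two vertices, let $u_n$ be the constant $\pi v_n(x)$, where $x$ is the lexicographically first vertex. Elsewhere let $u_n=v_n$.

This removes the potential term of every isolated vertex and the interaction term of every isolated edge, and it increases no term. Hence, for large $n\in\cN$,
\[
\E\,\cG_n(u_n)\leq(1-q)\cF_{\eps_n}(v_n,X).
\]
Moreover,
\[
\E\|u_n-v_n\|_{L^1(\mu_n)}\leq\int_X|\pi v_n-v_n|\dd\mu+\frac L{\eps_n^d}\iint_{|x-y|<\eps_n}|\pi v_n(y)-v_n(x)|\dd\mu\dd\mu.
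\]
The right side tends to zero, because $v_n\to u$ and $\pi v_n\to u$ in $L^1$ and translations are continuous in $L^1$. By Lemma~\ref{lem:restrict}, $u_n\to u$ in $TL^1$ almost surely along a deterministic subsequence $\cN'\subset\cN$.

The variable $\liminf_{n\in\cN'}\cG_n(u_n)$ is invariant under finite permutations, so it is almost surely constant. By Fatou's lemma this constant is at most $(1-q)\cG_\infty(u)$. For $n\notin\cN'$, redefine $u_n=u|_{X_n}$.
\end{proof}

\section{Convergence of Minimum Bisections}\label{sec:bis}

\begin{proof}[Proof of Corollary~\ref{cor:bis}]
Take $m=p=1$ and $K=Z=\{0,1\}$, with $V=+\infty$ outside $Z$. For a slab profile $w$ joining $0$ to $1$, periodicity gives
\[
\int_{\Sigma+\R\nu}|w(y+h)-w(y)|\dd y\geq\Big|\int_{\Sigma+\R\nu}\big(w(y+h)-w(y)\big)\dd y\Big|=|h\cdot\nu|\,\cH^{d-1}(\Sigma).
\]
Equality holds for the step function, so $\sigma(\lambda,1,0,\nu)=\lambda\int\eta(h)|h\cdot\nu|\dd h$. Thus
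\[
\cG_n(\one_Y)=\frac{2\,\Cut_n(Y)}{n^2\eps_n^{d+1}},\qquad\cG_\infty(\one_E)=2\,\mathrm{Per}(E).
\]

\emph{Step 1. Upper bound.} Fix a set $E$ of finite perimeter with $\mu(E)=\frac12$, and let $\one_{Y_n}$ be a recovery sequence for $\one_E$. Then $\#Y_n=n/2+o(n)$. Take a ball $B(y,r)\subset X$ centred at a point of $\partial^*E$. Both $Y_n$ and its complement have a number of points of order $n$ in this ball, and the distances $|x_i-y|$ are almost surely distinct. So for large $n$ there is $r_n\leq r$ such that, with $Y_n'=X_n\cap B(y,r_n)$, one of the sets $Y_n\cup Y_n'$ and $Y_n\setminus Y_n'$ has exactly $\lfloor n/2\rfloor$ points. Its cut is at most $\Cut_n(Y_n)+\Cut_n(Y_n')$.

All edges counted in $\Cut_n(Y_n')$ lie within one of the annuli
\[
A_k=\{x:(k-1)\eps_n\leq|x-y|\leq(k+2)\eps_n\},\qquad k=0,1,\dots,\lfloor r/\eps_n\rfloor.
\]
There are at most $Cn$ of them, each of volume at most $C(r+\eps_n)^{d-1}\eps_n$. Apply Lemma~\ref{lem:conc} with $f(x,x')=\one_{A_k}(x)\one_{A_k}(x')$. A union bound and the Borel-Cantelli lemma give
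\[
\limsup_n\frac{\Cut_n(Y_n')}{n^2\eps_n^{d+1}}\leq Cr^{d-1}\qquad\text{almost surely}.
\]
Let $r\to0$ along a sequence, and let $E$ run through a minimizing sequence. Then, almost surely, the upper limit of the normalized minimum bisection is at most $\inf\{\mathrm{Per}(E):\mu(E)=\frac12\}$, which is finite.

\emph{Step 2. Lower bound.} By Step 1, optimal bisections $Y_n^*$ have bounded energy. By Theorem~\ref{thm:main}(I), every subsequence has a further subsequence along which $\one_{Y_n^*}\to\one_E$ in $TL^1$, with
\[
\mathrm{Per}(E)\leq\liminf\frac{\Cut_n(Y_n^*)}{n^2\eps_n^{d+1}}.
\]
Convergence in $TL^1$ gives $\mu(E)=\frac12$. Comparing with Step 1, we see that $E$ is a minimizer and that the minimum values converge.
\end{proof}

\end{document}
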